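\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Crit}{\operatorname{Crit}}
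\newcommand{\met}[1]{\langle #1\rangle}

\begin{document}

\title{Canonical heights for unbounded random iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences of polarized morphisms of a normal projective
variety carry canonical heights. Outside an exceptional case, they are
exactly those for which Tate's limit converges uniformly after changes of
coordinates, and the limit is unique. We also give explicit criteria on
$\PP^1$ and for independent random sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Tate's telescoping sum attaches a canonical height to every polarized
morphism (Call--Silverman \cite{CS}, Zhang \cite{Zh}). Kawaguchi \cite{Ka}
extended the construction to random iterations, where the morphism changes
at each step, provided that the sequence of morphisms is ``bounded.'' He
also found an unbounded sequence that has no such height. In this paper we
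replace boundedness by a necessary and sufficient condition, in every
dimension and with no restriction on the degrees.

Throughout, $X$ is a normal, geometrically irreducible projective variety of
dimension $m\geq1$ over a number field $K$, and $L$ is an ample line bundle
with a height function $h_L$. Let $\calH$ be the set of $K$-morphisms
$f:X\to X$ with $f^*L\simeq L^{\otimes d_f}$ for an integer $d_f\geq2$.
They are finite and surjective. Let $G$ be the group of automorphisms
$\sigma$ of $X_{\Kb}$ with $\sigma^*L\simeq L$. Writing
$\Vert\cdot\Vert_\infty$ for the supremum norm on $X(\Kb)$, we put
\[
c(f):=\Bigl\Vert\frac1{d_f}h_L\circ f-h_L\Bigr\Vert_\infty,\qquad
\osc(f):=\sup_{f(x)=f(x')}\bigl(h_L(x)-h_L(x')\bigr),
\]
and we use the same notation for morphisms over $\Kb$. For a sequence
$\bff=(f_n)_{n\geq1}$ in $\calH$, we set
\[
d_n:=d_{f_n},\quad F_n:=f_n\circ\cdots\circ f_1,\quad D_n:=d_1\cdots d_n,
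\quad S(\bff):=(f_{n+1})_{n\geq1}.
\]

The main theorem of \cite{Ka} concerns \emph{bounded} sequences, meaning
that $\sup_nc(f_n)<\infty$. For these, $h_L\circ F_n/D_n$ converges
uniformly to a function $\hh_{L,\bff}=h_L+O(1)$ with
$\hh_{L,S(\bff)}\circ f_1=d_1\hh_{L,\bff}$, whose zeros are the
\emph{$\bff$-preperiodic} points, that is, the $x$ with $\{F_n(x)\}_n$
finite. Healey--Hindes \cite{HH}, Hindes \cite{Hi} and Kawaguchi--Pazuki
\cite{KP} use these heights for bounded sequences, and Doyle--Fili--Tobin
\cite{DFT} study infinite families on $\PP^1$ under an $L^1$ condition on
local height constants. Tate's argument plainly needs only
\begin{equation}\tag{$*$}\label{eq:sum}
\sum_{n\geq1}\frac{c(f_n)}{D_{n-1}}<\infty .
\end{equation}
All of these conditions are sufficient ones, and we know of no earlier
converse.

We start from the weak requirement considered in \cite[Example~2.5]{Ka}.
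We say that $\bff$ \emph{admits compatible heights} if there are functions
$\hh_n:X(\Kb)\to\RR$ ($n\geq0$) with
\[
\hh_n=h_L+O(1)\quad\text{and}\quad\hh_{n+1}\circ f_{n+1}=d_{n+1}\hh_n .
\]
The $O(1)$ may depend on $n$ in any way. No positivity and no local
decomposition is required.

After preparations in \S\ref{sec:prel} and \S\ref{sec:coord}, we prove the
following in \S\ref{sec:fibers}.

\begin{Main}[cf. Theorem~\ref{thm:exist}]\label{thm:A}
There is a constant $C=C(X,L,h_L)$ such that for every $f\in\calH$, of any
degree, there is $\sigma\in G$ with
\[
c(\sigma\circ f)\leq C\,(1+\osc(f)).
\]
A sequence $\bff$ admits compatible heights if and only if
$\sup_nc(\sigma_n\circ F_n)<\infty$ for some $\sigma_n\in G$.
\end{Main}

For morphisms of $\PP^N$ of a fixed degree, Kawaguchi--Silverman \cite{KS}
compare quantities like $c(f)$ with the height of the coefficients. Here it
is essential that $C$ does not depend on the degree.

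The \emph{small orbit} of $x\in X(\Kb)$ is $\bigcup_nF_n^{-1}(F_n(x))$. We
call $\bff$ \emph{exceptional} if some small orbit is not Zariski dense. On
$\PP^1$ this means that, in suitable coordinates on each source and target,
all but finitely many $f_n$ are polynomials. Our main result, proved in
\S\ref{sec:can}, is a converse to Tate's construction.

\begin{Main}[cf. Theorem~\ref{thm:can}]\label{thm:B}
A non-exceptional sequence $\bff$ admits compatible heights if and only if
there are $\sigma_n\in G$ such that
\[
\hh_{L,\bff}:=\lim_{n\to\infty}\frac1{D_n}\,h_L\circ\sigma_n\circ F_n
\]
exists uniformly on $X(\Kb)$. The limit is the same for all such
$(\sigma_n)$ and all choices of $h_L$. It has infimum $0$ and satisfies
$\hh_{L,\bff}=h_L+O(1)$ and $\hh_{L,S(\bff)}\circ f_1=d_1\hh_{L,\bff}$.
\end{Main}

Thus a non-exceptional sequence admits compatible heights exactly when
\eqref{eq:sum} holds after changing coordinates and grouping consecutive
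maps into blocks. For bounded sequences the limit is Kawaguchi's height.
Exceptional sequences must be excluded: for them both the convergence and
the uniqueness can fail (Example~\ref{eg:exc}).

In \S\ref{sec:crit} we give a criterion on $\PP^1$ in which no $\sigma_n$
appear. It is in the spirit of Ingram's theorem \cite{In} that the critical
points of a single map control its height.

\begin{Main}[cf. Theorem~\ref{thm:crit}]\label{thm:C}
A sequence of morphisms of $\PP^1$ of bounded degree admits compatible
heights if and only if the critical points of $F_1,F_2,\ldots$ form a set of
bounded height.
\end{Main}

Lastly, in \S\ref{sec:random}, the $f_n$ are drawn independently from a
probability measure $\nu$ on the countable set $\calH$. Put
$A(t):=\int\min\{\log d_f,t\}\,d\nu(f)$.

\begin{Main}[cf. Theorem~\ref{thm:random}]\label{thm:D}
One can attach measurably to almost every $\bff$ a function
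$\hh_{\bff}=h_L+O(1)$ with $\hh_{S(\bff)}\circ f_1=d_1\hh_{\bff}$ if and
only if
\begin{equation}\tag{$**$}\label{eq:moment}
\int_{c(f)>1}\frac{\log c(f)}{A(\log c(f))}\,d\nu(f)<\infty .
\end{equation}
In that case, almost surely, $\hh_{\bff}$ is unique and non-negative, and
its zeros are exactly the $\bff$-preperiodic points.
\end{Main}

If $\log d_f$ is integrable, \eqref{eq:moment} says that $\log^+c(f)$ is
integrable. The integral test itself is due to Goldie--Maller \cite{GM}.

To prove Theorems~\ref{thm:A} and~\ref{thm:B}, we maximize a metric on $L$
over the fibers of $F_n$, and take traces of small sections of
$L^{\otimes D_n}$. The traces are the new coordinates. Small sections are
used in the manner of Zhang \cite{Zh2}, and we pass from heights to local
estimates by a theorem of Moret-Bailly \cite{MB}.

\section{Preliminaries}\label{sec:prel}

We fix notation and collect four standard lemmas.

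A bounded change of $h_L$ does not affect Theorems~\ref{thm:A}
and~\ref{thm:B}. It is also enough to prove them for a power
$L^{\otimes k}$. Indeed, the group $G_k$ attached to $L^{\otimes k}$ permutes
the finitely many classes $M$ on $X_{\Kb}$ with
$M^{\otimes k}\simeq L^{\otimes k}$, so $G$ has finite index in $G_k$. If
$\sigma=\sigma_0\sigma'$ with $\sigma'\in G$ and $\sigma_0$ in a fixed set of
coset representatives, then $h_L\circ\sigma-h_L\circ\sigma'$ is bounded
independently of $\sigma$.

We therefore assume that $R=\bigoplus_{k\geq0}H^0(X,L^{\otimes k})$ is
generated by a basis $x_0,\ldots,x_N$ of $R_1$, that $x_0,\ldots,x_m$ have no
common zero on $X$, and that $h_L$ is the naive height $h$ on
$X\subset\PP^N$. The cone $Y\subset\Aff^{N+1}_{\Kb}$ over $X_{\Kb}$ is normal
and irreducible. We set $Y^*:=Y(\Kb)\setminus\{0\}$. The elements of $G$ are
the maps induced by linear automorphisms of $Y$, and we denote an element
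and a lift of it by the same letter.

The index $v$ runs over the absolute values of $\Kb$ that extend the usual
ones of $\QQ$. On vectors and matrices, $|\cdot|_v$ is the maximum norm. If
$a_v$ depends only on the restriction of $v$ to a number field $K'$, and
vanishes for almost all places of $K'$, then $\sum_va_v$ means the sum over
the places of $K'$ with weights $[K'_v:\QQ_v]/[K':\QQ]$. We put
$\epsilon_v=1$ for archimedean $v$ and $\epsilon_v=0$ otherwise. The symbols
$C$ and $\gamma_v$ denote non-negative constants that depend only on
$X\subset\PP^N$ and may grow from line to line. The $\gamma_v$ depend only on
$v|_K$ and vanish for almost all places. A constant $C_{K'}$ may also depend
on a number field $K'\supset K$.

For a finite family $s=(s_j)$ of non-zero homogeneous elements of
$R\otimes\Kb$ of positive degree, we define
\[
\met{s}_v(y):=\max_j\frac{\log|s_j(y)|_v}{\deg s_j}\qquad(y\in Y^*).
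\]
Taking powers, we may give the $s_j$ a common degree, as large as we like.
If they have no common zero in $Y^*$, we call $\met s$ an \emph{algebraic
metric}. A \emph{metric} is a family $\theta=(\theta_v)$ of functions on
$Y^*$ such that, for some number field $K'$ and every $\eta>0$, there is an
algebraic metric $\met s$ over $K'$ with
$|\theta_v-\met{s}_v|\leq\eta\epsilon_v$ for all $v$. Its height
$h_\theta:=\sum_v\theta_v$ is a function on $X(\Kb)$. The metric
$\varphi:=\met{x_0,\ldots,x_N}$ has $h_\varphi=h$. For homogeneous $g$ we put
$\Vert g\Vert_v:=\sup_{y\in Y^*}|g(y)|_v/|y|_v^{\deg g}$.

By the Nullstellensatz, the difference of two metrics is bounded for every
$v$ and is zero for almost every $v$. If $\theta$ is a metric, and $\theta'$
is a metric or any $\met s$, we may thus define the real number
\[
[\theta':\theta]:=\sum_v\sup_{Y^*}\,(\theta'_v-\theta_v).
\]
This symbol satisfies the triangle inequality, and
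$h_{\theta'}-h_\theta\leq[\theta':\theta]$ for metrics. We put
\[
\rho(\theta,\theta'):=[\theta:\theta']+[\theta':\theta],\qquad
\mu(\theta):=\sup_g\bigl(-[\met g:\theta]\bigr),
\]
where $g$ runs over the non-zero homogeneous elements of $R\otimes\Kb$ of
positive degree. Then $\rho$ is a pseudo-distance, and $\mu$ is a version of
the asymptotic maximal slope (cf. Chen \cite{Ch}). Clearly
$\mu(\met s)\geq0$ for algebraic metrics, and
\begin{equation}\label{eq:mu}
\mu(\theta)\leq\mu(\theta')+[\theta:\theta'].
\end{equation}
If $g(y)\neq0$, the product formula gives $-[\met g:\theta]\leq h_\theta(y)$.
Hence
\begin{equation}\label{eq:dense}
\mu(\theta)\leq\sup_{x\in Z}h_\theta(x)\quad
\text{for every Zariski dense }Z\subset X(\Kb).
\end{equation}
In particular $\mu(\theta)$ is finite: take for $Z$ the points at which
$x_0,\ldots,x_m$ are roots of unity.

Let $\pi:Y\to Y_1$ be a finite surjective morphism of degree $\delta$ onto a
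normal affine variety. Let $Y'\to Y$ be the normalization in a Galois closure
of the extension of function fields. The Galois group of $Y'/Y_1$ is
transitive on every fiber. So, for a regular function $g$ on $Y$, the
coefficients $\tau_i(g)$ of its characteristic polynomial
$T^\delta-\tau_1(g)T^{\delta-1}+\cdots$ are regular on $Y_1$, and the roots at
a point $z$ are precisely the values of $g$ on $\pi^{-1}(z)$. The usual bounds
for roots give
\begin{equation}\label{eq:roots}
\max_i\frac{\log|\tau_i(g)(z)|_v}{i}=\max_{\pi(y)=z}\log|g(y)|_v
\quad\text{up to an error }\epsilon_v\log(2\delta).
\end{equation}

We use Moret-Bailly's theorem \cite[Th\'eor\`eme~1.3]{MB} in the following
form. Let $Z$ be a smooth geometrically irreducible variety over a number
field $K'$, and let $\Omega_v\subset Z(K'_v)$ be non-empty open sets for $v$
in a finite set $\Sigma$ of places. Then $Z$ has a point over a finite
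extension of $K'$, totally split above $\Sigma$, whose images in $Z(K'_v)$
all lie in $\Omega_v$ for each $v\in\Sigma$.

\begin{Lemma}\label{lem:MB}
Let $Z$ be an irreducible projective variety over $\Kb$. Let $s$ and $t$ be
finite families of sections of a line bundle on $Z$, each without common
zeros, and put $u_v:=\log(|s|_v/|t|_v)$. Then
\[
\sup_{z\in Z(\Kb)}\sum_vu_v(z)=\sum_v\sup_{z\in Z(\Kb)}u_v(z).
\]
\end{Lemma}

\begin{proof}
Only ``$\geq$'' needs proof. Resolving singularities, we may assume that $Z$
is smooth. Let the data be defined over $K'$, and let $\eta>0$. We have
$u_v=0$ outside a finite set of places of $K'$. For each of the remaining
places, choose an extension $v$ and a point $z_v$ with
$u_v(z_v)>\sup u_v-\eta$. Replace $K'$ by a finite Galois extension over which
the $z_v$ are defined. Using the conjugates of the $z_v$, we see that
$\Omega_v=\{z\in Z(K'_v)\mid u_v(z)>\sup u_v-\eta\}$ is non-empty at each
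place above our finite set. Apply Moret-Bailly's theorem and let $\eta\to0$.
\end{proof}

\begin{Lemma}\label{lem:Mink}
Let $\theta$ be a metric and $V\subset R_k\otimes K'$ a subspace of dimension
$r\geq1$, with a fixed basis in which determinants are taken. For each $v$,
let $u_v$ be a basis of $V$ and $b_v$ a real number with
$\log|u_v(y)|_v\leq k\theta_v(y)+b_v$ on $Y^*$. Assume that these data depend
only on $v|_{K'}$, and that at almost all places $u_v$ is one and the same
basis and $b_v=0$. Then
\[
k\mu(\theta)\geq\frac1r\sum_v\log|\det u_v|_v-\sum_vb_v-\log r-C_{K'}.
\]
\end{Lemma}

\begin{proof}
Define $\beta>0$ by
$\log\beta=\frac{\log|\operatorname{disc}K'|}{2[K':\QQ]}
-\frac1r\sum_v\log|\det u_v|_v$. Minkowski's convex body theorem over $K'$
\cite[Appendix~C]{BG} gives a non-zero $g\in V$ whose coordinates in the basis
$u_v$ have absolute value at most $\beta^{\epsilon_v}$ for every $v$. Then
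$k[\met g:\theta]\leq\log\beta+\log r+\sum_vb_v$.
\end{proof}

\begin{Lemma}\label{lem:preimage}
Let $U\subset\Aff^p_{\Kb}$ be closed and $q:U\to\PP^M$ a morphism. Every
$z\in q(U(\Kb))$ has a preimage $u$ with $h(1:u)=O(1+h(z))$.
\end{Lemma}

\begin{proof}
We use noetherian induction, and may assume that $U$ is irreducible. Let $W$
be the closure of $q(U)$, and $U'\subset U$ the closure of a closed point of
the generic fiber. Over some dense affine open $W'\subset W$, the map
$U'\to W$ is finite and surjective. The coordinates of a point of $U'$ above
$z\in W'$ are then roots of monic polynomials whose coefficients are the
values at $z$ of fixed regular functions on $W'$. So they have height
$O(1+h(z))$. The induction hypothesis applies to $q^{-1}(W\setminus W')$.
\end{proof}

\begin{Lemma}[cf. \cite{KS}]\label{lem:interp}
The critical points of a morphism $g:\PP^1\to\PP^1$ of degree $d\geq2$ over
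$\Kb$ have height $O(1+c(g))$, with a constant depending only on $d$.
\end{Lemma}

\begin{proof}
The values of $g$ at $0,1,\ldots,2d$ have height $O(1+c(g))$. They give linear
equations that determine the coefficients of $g$ up to a scalar. By Cramer's
rule, the coefficient vector, and hence the Jacobian, has height $O(1+c(g))$.
\end{proof}

\section{Changes of coordinates}\label{sec:coord}

The aim of this section is Proposition~\ref{prop:compare}: if a basis of $R_1$
is almost as small as $\mu(\theta)$ permits, then $\theta$ is close to
$\varphi\circ\sigma$ for some $\sigma\in G$, up to constants.

\begin{Lemma}\label{lem:sup}
Every metric $\theta$ satisfies
$\rho(\theta,\varphi)\leq C\bigl(1+\mu(\theta)+[\varphi:\theta]\bigr)$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} The ring $R$ is finite over the polynomial ring
$B=K[x_0,\ldots,x_m]$, say of degree $e$. Choose $w\in R_1$ generating the
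extension of fraction fields, and a non-zero homogeneous $\Delta\in B$ with
$\Delta R\subset B[w]$. The monomials $x_0^{\alpha_0}\cdots x_m^{\alpha_m}w^j$
with $j<e$ form a basis of $B[w]$. Let $H_v$ be the maximum norm of the
coefficients in this basis. For non-zero forms $b,b'\in B\otimes\Kb$, Gauss's
lemma and Gelfond's inequality \cite[\S1.6]{BG} give
\begin{equation}\label{eq:Gelfond}
\log H_v(bb')\geq\log H_v(b)+\log H_v(b')-\gamma_v\deg(bb').
\end{equation}
We claim that for $k\geq1$ and $g\in R_k\otimes\Kb$,
\begin{equation}\label{eq:Delta}
\log H_v(\Delta g)\geq\log\Vert g\Vert_v-\gamma_vk .
\end{equation}
Apply \eqref{eq:roots} to the projection $Y\to\Aff^{m+1}$. The metrics
$\varphi$ and $\met{x_0,\ldots,x_m}$ differ by at most $\gamma_v$. For a form
$b$ on $\Aff^{m+1}$, the logarithms of the supremum norm and of $H_v(b)$
differ by at most $\gamma_v\deg b$. Hence
$\log\Vert g\Vert_v=\max_i\frac1i\log H_v(\tau_i(g))$ up to $\gamma_vk$, and
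likewise for $\Delta g$. Since $\tau_i(\Delta g)=\Delta^i\tau_i(g)$, we get
$\log\Vert\Delta g\Vert_v\geq\log\Vert g\Vert_v-\gamma_vk$ from
\eqref{eq:Gelfond}. The triangle inequality now gives \eqref{eq:Delta}.

\textbf{Step 2.} By approximation we may assume that $\theta=\met s$, with $s$
defined over a number field $K'$ and of common degree $k$. We will let
$k\to\infty$ by taking powers of $s$. Put
\[
a_v=\sup(\varphi_v-\theta_v),\qquad
T_v=\sup(\theta_v-\varphi_v)=\frac1k\max_j\log\Vert s_j\Vert_v .
\]
Let $\Sigma$ be a finite set of places of $K'$ outside which
$a_v=T_v=\gamma_v=0$. For $v\in\Sigma$, multiplying a suitable $s_j$ by a
suitable scalar gives $g_v\in R_k\otimes K'$ with
\[
\log|g_v(y)|_v\leq k(\theta_v(y)+a_v),\qquad
\log\Vert g_v\Vert_v\geq k(T_v+a_v)-O(1),
\]
where $O(1)$ does not depend on $k$.

Let $V$ be the part of degree $l=2k+\deg\Delta$ of $B[w]\otimes K'$, with its
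monomial basis. Put $r=\dim V$ and $r_0=\dim B_k$. Then $r=O(k^m)$, and
$\kappa\leq r_0/r\leq1$ for a constant $\kappa>0$ depending only on
$X\subset\PP^N$. By \eqref{eq:Gelfond} and \eqref{eq:Delta}, multiplication by
$\Delta g_v$ from $B_k$ to $V$ multiplies the norm $H_v$ of every vector by at
least $\exp(-\gamma_vk)\Vert g_v\Vert_v$. After enlarging $\gamma_v$, its
matrix therefore has an $r_0\times r_0$ minor of absolute value at least
$(\exp(-\gamma_vk)\Vert g_v\Vert_v)^{r_0}$. For finite $v$ this follows from
elementary divisors. For infinite $v$ it follows from singular values and the
Cauchy--Binet formula, as there are at most $r^{r_0}$ minors.

For $v\in\Sigma$, let $u_v$ consist of the products of $\Delta g_v$ with the
monomials of $B_k$, together with the monomials of $V$ not involved in this
minor. It is a basis of $V$. Since $\varphi_v\leq\theta_v+a_v$, we have
\[
\log|\det u_v|_v\geq r_0\bigl(k(T_v+a_v-\gamma_v)-O(1)\bigr),\qquad
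\log|u_v|_v\leq l(\theta_v+a_v)+\gamma_v .
\]
For $v\notin\Sigma$, let $u_v$ be the monomial basis. We apply
Lemma~\ref{lem:Mink}, divide by $l$, and let $k\to\infty$. As $T_v+a_v\geq0$,
the result is
\[
\mu(\theta)+[\varphi:\theta]\geq\frac\kappa2\,\rho(\theta,\varphi)
-\sum_v\gamma_v .
\]
The left side is non-negative by \eqref{eq:mu}, so the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:orbit}
For every basis $t$ of $R_1\otimes K'$ there is $\sigma\in G$ with
\[
[\varphi\circ\sigma:\met t]\leq C\mu(\met t)+C_{K'}.
\]
\end{Lemma}

\begin{proof}
Fix $k$ such that $Y$ is cut out by forms of degree $k$, and let
$r=\dim R_k$. For $A\in\GL_{N+1}(\Kb)$, the monomials of degree $k$ in the
entries of $Ax$ span $R_k\otimes\Kb$. Let $q(A)$ be the projective point whose
coordinates are the determinants of all their $r$-element subfamilies. It is
the Pl\"ucker point of the space of forms of degree $k$ vanishing on $AY$.
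Thus $q$ is a morphism, and $q(A)=q(A')$ implies $AY=A'Y$.

Write $t=Ax$. In Lemma~\ref{lem:Mink}, take $\theta=\met t$, $b_v=0$, and for
$u_v$ a subfamily whose determinant is largest at $v$. This gives
$h(q(A))\leq C\mu(\met t)+C_{K'}$. We embed $\GL_{N+1}$ in an affine space by
$A\mapsto(A,A^{-1})$. Lemma~\ref{lem:preimage} then yields $A'$ with
$q(A')=q(A)$ and
\[
\sum_v\log^+|A'^{-1}|_v\leq C\mu(\met t)+C_{K'}.
\]
The matrix $\sigma=A'^{-1}A$ preserves $Y$, and
$|\sigma y|_v\leq(N+1)^{\epsilon_v}|A'^{-1}|_v\,|t(y)|_v$.
\end{proof}

\begin{Proposition}\label{prop:compare}
Let $t$ and $\sigma$ be as in Lemma~\ref{lem:orbit}. For every metric $\theta$
and every real number $a\geq[\met t:\theta]$, we have
\[
\max\bigl\{[\varphi\circ\sigma:\theta]-a,\;
[\theta:\varphi\circ\sigma]+a\bigr\}\leq C(\mu(\theta)+a)+C_{K'}.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:mu} we have $0\leq\mu(\met t)\leq\mu(\theta)+a$. So
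$a':=[\varphi\circ\sigma:\theta]$ satisfies
$a'-a\leq C(\mu(\theta)+a)+C_{K'}$. Let $C_0\geq1$ be a constant for
Lemma~\ref{lem:sup}. Applying that lemma to $\theta\circ\sigma^{-1}$, we get
\[
[\theta:\varphi\circ\sigma]+a\leq C_0(1+\mu(\theta)+a)+(C_0-1)(a'-a).
\qedhere
\]
\end{proof}

The next lemma will be used for uniqueness.

\begin{Lemma}\label{lem:mid}
For $\sigma,\sigma',\sigma''\in G$, we have
\[
\rho(\varphi\circ\sigma,\varphi\circ\sigma'')\leq
2\rho\Bigl(\frac{\varphi\circ\sigma+\varphi\circ\sigma'}2,\;
\varphi\circ\sigma''\Bigr)+C .
\]
\end{Lemma}

\begin{proof}
The mean of two algebraic metrics is an algebraic metric, given by products of
sections. We may assume that $\sigma''$ is the identity. On the fixed spaces
$R_1$ and $R_2$, the norm $\Vert\cdot\Vert_v$ agrees with a coefficient norm
up to a factor $\exp(\gamma_v)$. As $R\otimes\Kb$ is a domain, multiplication
defines a morphism $\PP(R_1)\times\PP(R_1)\to\PP(R_2)$. The Nullstellensatz
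therefore gives
$\Vert\ell\ell'\Vert_v\geq\exp(-\gamma_v)\Vert\ell\Vert_v\Vert\ell'\Vert_v$
for all $\ell,\ell'\in R_1\otimes\Kb$.

Put $u=\varphi_v\circ\sigma-\varphi_v$ and
$u'=\varphi_v\circ\sigma'-\varphi_v$. Taking for $\ell,\ell'$ the largest
coordinates of $\sigma,\sigma'$, we get
$\sup u+\sup u'\leq\sup(u+u')+\gamma_v$. Also
$\inf u\geq\inf(u+u')-\sup u'$. Hence
$\sup u-\inf u\leq\sup(u+u')-\inf(u+u')+\gamma_v$, and we sum over $v$.
\end{proof}

\section{Heights on fibers}\label{sec:fibers}

In this section we prove Theorem~\ref{thm:A}. Let $f\in\calH$ and $d=d_f$.
Then $f$ lifts to a finite surjective morphism $\Phi:Y\to Y$, defined over $K$
and homogeneous of degree $d$. Its degree as a covering is $\delta=d^{m+1}$.
For a metric $\theta$, or for $\theta=\met s$, we define
\[
(\Phi_*\theta)_v(z):=d\max_{\Phi(y)=z}\theta_v(y),\qquad
\theta^\Phi_v(y):=\max_{\Phi(y')=\Phi(y)}\theta_v(y').
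\]
If $g$ is homogeneous of degree $kd$, then $\tau_i(g)$, taken with respect to
$\Phi$, is homogeneous of degree $ik$. So for a family $s$ of common degree
$kd$, the non-zero $\tau_i(s_j)$ form a family $s'$ such that, by
\eqref{eq:roots},
\begin{equation}\label{eq:push}
\met{s'}_v=(\Phi_*\met s)_v\quad\text{up to an error }
\epsilon_v\log(2\delta)/k .
\end{equation}
The common zeros of $s'$ are the points whose whole fiber consists of common
zeros of $s$. It follows that $\Phi_*\theta$ and
$\theta^\Phi=\frac1d(\Phi_*\theta)\circ\Phi$ are metrics whenever $\theta$ is.
We also note that
\begin{equation}\label{eq:contract}
\theta\leq\theta^\Phi,\qquad[\theta'^{\,\Phi}:\theta^\Phi]\leq[\theta':\theta].
\end{equation}

\begin{Lemma}\label{lem:osc}
We have $[\varphi^\Phi:\varphi]\leq2\osc(f)$.
\end{Lemma}

\begin{proof}
Let $p:Y'\to Y$ be the Galois closure of $\Phi$, and $\Gamma$ the Galois group
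of $\Phi\circ p$. The set $E=\{(y,y')\mid\Phi(y)=\Phi(y')\}$ is the union of
the images $E_\alpha$ of the finite morphisms $(p,p\circ\alpha)$ for
$\alpha\in\Gamma$. Each $E_\alpha$ is closed and irreducible of dimension
$m+1=\dim E$. It is thus a component of the cone $E$, and hence the cone over
an irreducible projective variety. On $E_\alpha\setminus\{0\}$ neither $y$ nor
$y'$ vanishes. Put
\[
b_v(\alpha):=\sup_{(y,y')\in E_\alpha\setminus\{0\}}
\bigl(\varphi_v(y')-\varphi_v(y)\bigr).
\]
Lemma~\ref{lem:MB} gives $\sum_vb_v(\alpha)\leq\osc(f)$ for each $\alpha$.

The $\alpha$ that maximizes $b_v(\alpha)$ may depend on $v$. However, we have
$b_v(\alpha)\leq b_v(\alpha\beta^{-1})+b_v(\beta)$ for all $\beta\in\Gamma$.
Averaging over $\beta$, we obtain
\[
[\varphi^\Phi:\varphi]=\sum_v\max_\alpha b_v(\alpha)
\leq\frac2{\#\Gamma}\sum_{\beta\in\Gamma}\sum_vb_v(\beta)\leq2\osc(f).
\qedhere
\]
\end{proof}

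\begin{Proposition}\label{prop:key}
Let $s$ be a finite family of non-zero elements that spans $R_d\otimes K'$.
There is $\sigma\in G$ such that $\lambda:=\frac1d\varphi\circ\sigma\circ\Phi$
has the following property. For every metric $\theta$ that is constant on the
fibers of $\Phi$ and every $a\geq[\met s:\theta]$,
\[
\max\bigl\{[\lambda:\theta]-a,\;[\theta:\lambda]+a\bigr\}
\leq C(\mu(\theta)+a)+C_{K'}\frac{\log d}d .
\]
\end{Proposition}

\begin{proof}
The trace $\tau_1:R_d\to R_1$ is linear, and it is surjective because
$\tau_1(\ell\circ\Phi)=\delta\ell$. We choose a basis $t$ of $R_1\otimes K'$
among the $\tau_1(s_j)$, and take $\sigma$ from Lemma~\ref{lem:orbit}. A value
of $\tau_1(s_j)$ is a sum of $\delta$ values of $s_j$ on a fiber, so
\[
[\met t:\Phi_*\theta]\leq da+\log\delta .
\]
We have $(\Phi_*\theta)\circ\Phi=d\theta$, and $\Phi$ is surjective. Hence
$[\met g:\Phi_*\theta]=d\,[\met{g\circ\Phi}:\theta]$ for every $g$, which gives
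$\mu(\Phi_*\theta)\leq d\mu(\theta)$. In the same way
$[\varphi\circ\sigma:\Phi_*\theta]=d\,[\lambda:\theta]$ and
$[\Phi_*\theta:\varphi\circ\sigma]=d\,[\theta:\lambda]$. We now apply
Proposition~\ref{prop:compare} to $\Phi_*\theta$ and $da+\log\delta$, and
divide by $d$.
\end{proof}

\begin{Theorem}\label{thm:exist}
\textup{(1)} For every $f\in\calH$ there is $\sigma\in G$ with
$c(\sigma\circ f)\leq C(1+\osc(f))$.

\textup{(2)} For a sequence $\bff$ in $\calH$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\bff$ admits compatible heights.
\item[(ii)] $\sup_n\osc(F_n)<\infty$.
\item[(iii)] There are $\sigma_n\in G$ with
$\sup_nc(\sigma_n\circ F_n)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) In Proposition~\ref{prop:key}, take for $s$ the monomials of degree $d$ in
$x_0,\ldots,x_N$, so that $\met s=\varphi$. Take $\theta=\varphi^\Phi$ and
$a=0$. By Lemma~\ref{lem:osc} and \eqref{eq:mu}, we have
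$0\leq h_\theta-h\leq2\osc(f)$ and $\mu(\theta)\leq\mu(\varphi)+2\osc(f)$. So
$\Vert h_\lambda-h\Vert_\infty\leq C(1+\osc(f))$, and
$h_\lambda=\frac1dh\circ\sigma\circ f$.

(2) By (1), (ii) implies (iii). The converse holds since
$\osc(F_n)\leq2c(\sigma_n\circ F_n)$. Under (i), the function
$\hh_0=\hh_n\circ F_n/D_n$ is constant on the fibers of $F_n$, so
$\osc(F_n)\leq2\Vert\hh_0-h\Vert_\infty$. Under (ii), let $\hh_0(x)$ be the
supremum of $h$ on the small orbit of $x$, and define $\hh_n$ by
$\hh_n\circ F_n=D_n\hh_0$. These are compatible heights.
\end{proof}

\section{Canonical height functions}\label{sec:can}

Let $\bff$ be a sequence in $\calH$, and let $\Phi_n$ be the composition of
lifts of $f_1,\ldots,f_n$. For a metric $\chi$ we write
$\chi^{(n)}:=\chi^{\Phi_n}$. These metrics increase with $n$, and
$\chi^{(n')}$ is constant on the fibers of $\Phi_n$ when $n'\geq n$.

\begin{Proposition}\label{prop:conv}
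Suppose that $\bff$ is not exceptional. Let $\chi$ be a metric with
$\mu_\infty:=\sup_n\mu(\chi^{(n)})<\infty$. Then there are $\sigma_n\in G$ and
numbers $\eta_n\to0$ such that
$\lambda_n:=\frac1{D_n}\varphi\circ\sigma_n\circ\Phi_n$ satisfies
\[
[\lambda_n:\chi^{(n')}]\leq-\mu_\infty+\eta_n,\qquad
[\chi^{(n')}:\lambda_n]\leq\mu_\infty+\eta_n\qquad(n'\geq n).
\]
\end{Proposition}

\begin{proof}
Fix $\eta>0$. There is a non-zero homogeneous $g$ such that
$[\met g:\chi^{(p)}]\leq-\mu_\infty+\eta$ for all large $p$.

Let $Z_p$ be the set of $x\in X(\Kb)$ such that $g$ vanishes on all of
$F_p^{-1}(F_p(x))$. By the description of common zeros after \eqref{eq:push},
$Z_p$ is Zariski closed. The $Z_p$ decrease, and their intersection is empty
because every small orbit is dense. So we can fix a large $p$ with
$Z_p=\emptyset$. We apply \eqref{eq:push} to $\Phi_p$ and a high power of $g$,
and pull the resulting family back by $\Phi_p$. This gives a family $w$
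\emph{without common zeros} such that
$\met w_v\leq\met g_v^{\Phi_p}+\eta\epsilon_v$. By \eqref{eq:contract},
\[
[\met w:\chi^{(p)}]\leq-\mu_\infty+2\eta .
\]

Let $w$ be defined over $K'$. Then $R\otimes K'$ is a finite module over
$K'[w]$, with non-zero homogeneous generators $r_1,\ldots,r_j$, say. The
products $r_iw^\alpha$ of degree $D$ form a family $s^D$ that spans
$R_D\otimes K'$, and
\[
D\,[\met{s^D}:\met w]\leq\sum_v\max_i\sup_{Y^*}
\bigl(\log|r_i|_v-(\deg r_i)\met w_v\bigr).
\]
The right side is finite and independent of $D$. So for large $n$ and all
$n'\geq n$, we have $[\met{s^{D_n}}:\chi^{(n')}]\leq a:=-\mu_\infty+3\eta$.
Moreover $\mu(\chi^{(n')})+a\leq3\eta$. Proposition~\ref{prop:key}, applied to
$F_n$ and $s^{D_n}$, gives one $\sigma_n$ for which both inequalities hold for
all $n'\geq n$, with the error
\[
3(C+1)\eta+C_{K'}\frac{\log D_n}{D_n}
\]
in place of $\eta_n$. Here $K'$ depends on $\eta$ but not on $n$, and $C$
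depends on neither. A diagonal choice as $\eta\to0$ finishes the proof. (The
second inequality for one large $n$ bounds $[\chi^{(n')}:\varphi]$, so any
$\sigma_n$ will do for the finitely many small $n$.)
\end{proof}

We set $M_n:=h_{\varphi^{(n)}}$ and $M:=\sup_nM_n$, with values in
$\RR\cup\{+\infty\}$. Concretely, if $y\in Y^*$ lies above $x$, then $M_n(x)$
is the naive height of the single projective point formed by all coordinates
of all points of $\Phi_n^{-1}(\Phi_n(y))$. The function $M$ is constant on
small orbits.

\begin{Theorem}\label{thm:can}
Suppose that $\bff$ is not exceptional.

\textup{(1)} The following are equivalent.
\begin{enumerate}
\item[(i)] $\bff$ admits compatible heights.
\item[(ii)] $M(x)<\infty$ for at least one $x\in X(\Kb)$.
\item[(iii)] There are $\sigma_n\in G$ such that
$\frac1{D_n}h\circ\sigma_n\circ F_n$ converges uniformly.
\end{enumerate}

\textup{(2)} The limit $\hh_{L,\bff}$ in \textup{(iii)} does not depend on
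$(\sigma_n)$, and equals $M-\inf M$. It satisfies $\hh_{L,\bff}=h+O(1)$ and
$\hh_{L,S(\bff)}\circ f_1=d_1\hh_{L,\bff}$.
\end{Theorem}

\begin{proof}
(1) Lemma~\ref{lem:osc} gives $M_n\leq h+2\osc(F_n)$, so (i) implies (ii) by
Theorem~\ref{thm:exist}. Assume (ii). We have $M_n\leq M(x)$ on the small orbit
of $x$, which is dense. So $\mu(\varphi^{(n)})\leq M(x)$ for all $n$ by
\eqref{eq:dense}. Proposition~\ref{prop:conv} with $\chi=\varphi$ gives
$\Vert M_{n'}-\mu_\infty-h_{\lambda_n}\Vert_\infty\leq\eta_n$ for $n'\geq n$.
Letting $n'\to\infty$, we see that
$h_{\lambda_n}=\frac1{D_n}h\circ\sigma_n\circ F_n$ tends uniformly to
$M-\mu_\infty$. This proves (iii). Finally, (iii) implies (i) by
Theorem~\ref{thm:exist}.

(2) Every limit as in (iii) is non-negative and equals $h+O(1)$. Its infimum
is $0$, as one sees by evaluating it at preimages of a given point under
$\sigma_n\circ F_n$. For uniqueness, it is thus enough to show that two such
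limits differ by a constant.

Let $\lambda_n$ and $\lambda'_n$ be the metrics attached to two choices
$(\sigma_n)$ and $(\sigma'_n)$. By Lemma~\ref{lem:MB},
$\rho(\lambda_p,\lambda_n)\leq2\Vert h_{\lambda_p}-h_{\lambda_n}\Vert_\infty$.
Given $\eta>0$, we can therefore fix $p$ such that
$\rho(\lambda_p,\lambda_n)\leq\eta$ and $\rho(\lambda'_p,\lambda'_n)\leq\eta$
for all $n\geq p$. Put $\chi_n=(\lambda_n+\lambda'_n)/2$ and $\chi=\chi_p$.
Since $\chi_n$ is constant on the fibers of $\Phi_n$, \eqref{eq:contract} gives
\[
\rho(\chi^{(n)},\chi_n)\leq\rho(\chi,\chi_n)\leq\eta\qquad(n\geq p).
\]
Moreover $\mu(\chi^{(n)})\leq\mu(\varphi^{(n)})+[\chi:\varphi]$ is bounded. By
Proposition~\ref{prop:conv} there are $\sigma''_n\in G$ whose metrics
$\lambda''_n$ satisfy $\rho(\chi^{(n)},\lambda''_n)\to0$. Hence
$\rho(\chi_n,\lambda''_n)\leq2\eta$ for large $n$. Lemma~\ref{lem:mid},
divided by $D_n$, now bounds both $\rho(\lambda_n,\lambda''_n)$ and
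$\rho(\lambda'_n,\lambda''_n)$ by $4\eta+C/D_n$. As $\eta$ is arbitrary,
$\rho(\lambda_n,\lambda'_n)\to0$, and the two limits differ by a constant.

The limit found in (1) is $M-\mu_\infty$, so $\hh_{L,\bff}=M-\inf M$. The map
$f_1$ sends small orbits of $\bff$ onto small orbits of $S(\bff)$, so
$S(\bff)$ is not exceptional. As $f_1$ is surjective, $(\sigma_{n+1})_n$
satisfies (iii) for $S(\bff)$, and the last formula follows.
\end{proof}

\begin{Example}\label{eg:exc}
Both parts of Theorem~\ref{thm:can} fail for exceptional sequences, already
for polynomials on $\PP^1$ over $\QQ$.

(1) Let $f_n(z)=z^2$. The choices $\sigma_n(z)=z$ and $\sigma_n(z)=2^{2^n}z$
give the distinct uniform limits $h(z)$ and $h(2z)$.

(2) Let $f_n(z)=z^2+c_n$, where $c_n=2^{2^n}$ for odd $n$ and $c_n=1$ for even
$n$. Consider the heights
\[
h_n(y_0:y_1)=\sum_v\log\max\{2^{2^n\epsilon_v}|y_0|_v,\,|y_1|_v\},
\qquad z=y_1/y_0 .
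\]
Since $c_n$ is an integer with $|c_n|\leq2^{2^n}$, we have
$|h_n\circ f_n-2h_{n-1}|\leq\log2$. So $h_n\circ F_n/2^n-h$ is bounded
uniformly in $n$, and $\bff$ admits compatible heights by
Theorem~\ref{thm:exist}.

Suppose that $h\circ\sigma_n\circ F_n/2^n$ converges uniformly. Then
$g_n=\sigma_{n+2}\circ f_{n+2}\circ f_{n+1}\circ f_n\circ\sigma_{n-1}^{-1}$ has
degree $8$ and $c(g_n)=o(2^n)$. By Lemma~\ref{lem:interp}, the cross-ratio of
any four distinct critical points of $f_{n+2}\circ f_{n+1}\circ f_n$ has
height $o(2^n)$. For odd $n$, these points include $0$, $\infty$, $\beta$ and
$\beta'$, where $\beta^2=-c_n$ and $\beta'^2=\sqrt{-1}-c_n$. But
$(\beta'/\beta)^2=1-\sqrt{-1}/c_n$ has height $2^n\log2+O(1)$, a
contradiction.
\end{Example}

\begin{Remark}
For an individual unbounded sequence, a zero of $\hh_{L,\bff}$ need not be
preperiodic. Let $g$ be a rational map of degree at least $2$ with $g(0)=0$
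and no finite small orbit, and put $f_n(z)=g(z-n+1)+n$. Then $F_n=g^n+n$, so
$\hh_{L,\bff}$ is the canonical height of $g$, while $F_n(0)=n$. By
Theorem~\ref{thm:random}, such behavior has probability zero for independent
sequences satisfying \eqref{eq:moment}.
\end{Remark}

\section{Critical points on $\PP^1$}\label{sec:crit}

Here $X=\PP^1$, $L=\mathcal O(1)$ and $Y=\Aff^2$. We write $\Crit(F)$ for the
critical points of $F$, counted with multiplicity.

\begin{Theorem}\label{thm:crit}
Suppose that $d:=\sup_nd_n<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\bff$ admits compatible heights.
\item[(ii)] The set $\bigcup_n\Crit(F_n)$ has bounded height.
\item[(iii)] $\displaystyle\liminf_{n\to\infty}\frac1{D_n}
\sum_{x\in\Crit(F_n)}h(x)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In this proof the constants may depend on $d$. Assume (i). Take $\sigma_n$ as
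in Theorem~\ref{thm:exist}, and let $\sigma_0$ be the identity. The map
$g_i=\sigma_i\circ f_i\circ\sigma_{i-1}^{-1}$ has $c(g_i)=O(D_{i-1})$, so its
critical points have height $O(D_{i-1})$ by Lemma~\ref{lem:interp}. If
$x\in\Crit(F_n)$, then $\sigma_{i-1}(F_{i-1}(x))\in\Crit(g_i)$ for some $i$.
Hence $h(x)=O(1)$, which is (ii). Clearly (ii) implies (iii).

Since $\osc(F_n)$ is non-decreasing, (iii) implies (i) once we show that
\begin{equation}\label{eq:crit}
\osc(F_n)\leq C\Bigl(1+\frac1{D_n}\sum_{x\in\Crit(F_n)}h(x)\Bigr).
\end{equation}

\textbf{Step 1.} For a non-zero binary form $J$, let $N_v(J)$ be its Gauss
norm if $v$ is finite, and its Mahler measure if $v$ is infinite. Then $N_v$
is multiplicative, and $\sum_v\log N_v(J)$ is the sum of the heights of the
roots of $J$.

Let $\Psi=(P,Q)$ be a pair of coprime forms of degree $d'\leq d$. We call
$\Psi$ \emph{reduced at $v$} if its $2\times(d'+1)$ coefficient matrix has
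entries of absolute value at most $1$ and contains the $2\times2$ identity
matrix. In that case, for all $y\in Y^*$ and all $J$,
\begin{gather}
\log|\Res\Psi|_v-\gamma_v\leq\log|\Psi(y)|_v-d'\log|y|_v\leq\gamma_v,
\label{eq:r1}\\
\log N_v(J\circ\Psi)\geq\log N_v(J)-\gamma_v\deg J,\label{eq:r2}\\
\log N_v(\Jac\Psi)\geq-\gamma_v .\label{eq:r3}
\end{gather}
Here \eqref{eq:r1} is the usual resultant estimate. For \eqref{eq:r2}, we may
assume by multiplicativity that $J$ is linear, and then the coefficients of
$J$ occur among those of $J\circ\Psi$. For \eqref{eq:r3}, the coefficients of
$\Jac\Psi$ are linear forms in the Pl\"ucker coordinates of $P\wedge Q$. In
characteristic $0$ they have no common zero on the Grassmannian. One
Pl\"ucker coordinate is $1$, so the Nullstellensatz gives \eqref{eq:r3}.

\textbf{Step 2.} Let $\widetilde f_n$ be the chosen lift of $f_n$. For each
place $v$ of $K$, put $A_{0,v}=I$ and choose $A_{n,v}\in\GL_2(K)$ inductively
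so that
\[
\Psi_{n,v}:=A_{n,v}\circ\widetilde f_n\circ A_{n-1,v}^{-1}
\]
is reduced at $v$. By Cramer's rule, it suffices to invert a $2\times2$
submatrix of largest determinant in the coefficient matrix of
$\widetilde f_n\circ A_{n-1,v}^{-1}$. For each $n$, the matrices
$A_{n,v}^{\pm1}$ are integral at almost all $v$. We set
\[
h_n(y)=\sum_v\log|A_{n,v}y|_v,\quad e_n=-\sum_v\log|\det A_{n,v}|_v,\quad
r_n=-\sum_v\log|\Res\Psi_{n,v}|_v .
\]
The transformation rule of the resultant and the product formula give
$r_n=d_ne_n-d_n^2e_{n-1}$. Hence $\sum_{i\leq n}r_i/(d_iD_i)=e_n/D_n$. Put
$\gamma=\sum_v\gamma_v$. By \eqref{eq:r1},
$|h_i\circ f_i-d_ih_{i-1}|\leq r_i+3\gamma$. In particular
$r_i+3\gamma\geq0$, and we obtain
\begin{equation}\label{eq:en}
\frac12\osc(F_n)\leq\Bigl\Vert\frac{h_n\circ F_n}{D_n}-h\Bigr\Vert_\infty
\leq d\sum_{i=1}^n\frac{r_i+3\gamma}{d_iD_i}
\leq d\Bigl(\frac{e_n}{D_n}+3\gamma\Bigr).
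\end{equation}

On the other hand, the chain rule gives
\[
\det(A_{n,v})\Jac\Phi_n=\prod_{i=1}^n
(\Jac\Psi_{i,v})\circ\Psi_{i-1,v}\circ\cdots\circ\Psi_{1,v}.
\]
By \eqref{eq:r3} and repeated use of \eqref{eq:r2}, the value of $\log N_v$ on
the $i$-th factor is at least
$-\gamma_v(1+2D_i\sum_{1\leq j<i}D_j^{-1})\geq-3\gamma_vD_i$. Summing over $i$
and $v$, we get
\[
\sum_{x\in\Crit(F_n)}h(x)\geq e_n-6\gamma D_n .
\]
With \eqref{eq:en}, this proves \eqref{eq:crit}.
\end{proof}

\begin{Remark}
For unbounded degrees, (iii) does not imply (i). Let
$f_n(z)=z^{d_n-1}(z-a_n)$ with positive integers $a_n$ and
$d_n\geq\max\{2,\log(1+a_n)\}$. Since $f_n(0)=f_n(a_n)$, we have
$\osc(F_n)\geq(\log a_n)/D_{n-1}-2c(F_{n-1})$, which tends to infinity if the
$a_n$ are chosen successively large. The sum of the absolute values of the
coefficients satisfies
$\Vert F_n\Vert_1\leq(1+a_n)\Vert F_{n-1}\Vert_1^{d_n}$. So
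$\log\Vert F_n'\Vert_1=O(D_n)$, and (iii) holds.
\end{Remark}

We have not been able to extend Theorem~\ref{thm:crit} to higher dimensions.

\begin{Question}
Let $\bff$ be a sequence of bounded degree on $\PP^N$ such that the Jacobian
of $\Phi_n$ has projective height $O(D_n)$. Does $\bff$ admit compatible
heights?
\end{Question}

\section{Independent random sequences}\label{sec:random}

We return to a general pair $(X,L)$. Let $\nu$ be a probability measure on
$\calH$, and $\Prob$ the product measure on the space of sequences. An
assignment $\bff\mapsto\hh_{\bff}$ is called \emph{measurable} if
$\bff\mapsto\hh_{\bff}(x)$ is measurable for each $x$ in the countable set
$X(\Kb)$.

We need the following case of \cite[Theorem~2.1]{GM}. Let $(U_n,Q_n)$ be
independent copies of a pair $(U,Q)$ with $0<U\leq1/2$ and $Q\geq0$, and let
$A(t)$ be the expectation of $\min\{-\log U,t\}$. Then three conditions are
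equivalent: $\log Q/A(\log Q)$ is integrable on $\{Q>1\}$; the sequence
$U_1\cdots U_{n-1}Q_n$ is almost surely bounded; this sequence is almost surely
summable. We apply this with $U_n=1/d_n$ and $Q_n=c(f_n)$.

\begin{Theorem}\label{thm:random}
\textup{(1)} The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:moment} holds.
\item[(ii)] Almost surely, $h_n:=h_L\circ F_n/D_n$ converges uniformly.
\item[(iii)] There is a measurable assignment such that almost surely
$\hh_{\bff}=h_L+O(1)$ and $\hh_{S(\bff)}\circ f_1=d_1\hh_{\bff}$.
\end{enumerate}

\textup{(2)} If they hold, then almost surely $\hh_{\bff}=\lim h_n\geq0$, and
the zeros of $\hh_{\bff}$ are exactly the $\bff$-preperiodic points.

\textup{(3)} If they fail, then almost every $\bff$ is exceptional or admits
no compatible heights.
\end{Theorem}

\begin{proof}
(1) As $F_{n-1}$ is surjective,
$\Vert h_n-h_{n-1}\Vert_\infty=c(f_n)/D_{n-1}$. So (i) implies (ii), and (ii)
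implies (iii) with $\hh_{\bff}=\lim h_n$.

Assume (iii). The random variable
$b(\bff)=\Vert\hh_{\bff}-h_L\Vert_\infty$ is almost surely finite, and almost
surely
\begin{equation}\label{eq:b}
\Vert h_n-\hh_{\bff}\Vert_\infty=b(S^n(\bff))/D_n\quad\text{for all }n.
\end{equation}
For $T>0$, let $n_T$ be the first $n$ with $\Vert h_n-h_L\Vert_\infty>T$. This
is a stopping time, so given $n_T<\infty$, the sequence $S^{n_T}(\bff)$ has
law $\Prob$. On that event, \eqref{eq:b} gives
$T<b(\bff)+b(S^{n_T}(\bff))$. Thus $\Prob(n_T<\infty)\leq2\Prob(b>T/2)$, which
tends to $0$ as $T\to\infty$. So $\Vert h_n-h_L\Vert_\infty$, and with it
$c(f_n)/D_{n-1}$, is almost surely bounded. This gives (i).

(2) The right side of \eqref{eq:b} tends to $0$ in probability, so
$\hh_{\bff}=\lim h_n$ almost surely. This limit is non-negative and vanishes
at preperiodic points. Conversely, fix $x$, and let $n_T$ now be the first $n$
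with $h_L(F_n(x))>T$. If $x$ is not preperiodic, then $n_T<\infty$ by
Northcott's theorem, since all $F_n(x)$ are defined over $K(x)$. If also
$\hh_{\bff}(x)=0$, then $\hh_{S^{n_T}(\bff)}(F_{n_T}(x))=0$, and so
$b(S^{n_T}(\bff))>T$. The probability that both things happen is therefore at
most $\Prob(b>T)$ for every $T$, hence zero. There are only countably many
$x$.

(3) Let $\Omega$ be the set of non-exceptional sequences that admit compatible
heights. It is measurable by Theorem~\ref{thm:exist}, since $X_{\Kb}$ has
countably many points and hypersurfaces. The small orbits of $\bff$ are the
preimages under $f_1$ of those of $S(\bff)$, so $S^{-1}(\Omega)=\Omega$. By
ergodicity, $\Prob(\Omega)$ is $0$ or $1$. On $\Omega$, the canonical height
of Theorem~\ref{thm:can} is measurable, because it is given by the formula
$M-\inf M$ (for a fixed power of $L$). So $\Prob(\Omega)=1$ would imply (iii).
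\end{proof}

\end{document}
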